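\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}

\title[Tyurin degenerations and Morse functions]{Tyurin degenerations, glued Landau-Ginzburg models and Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a $d$-dimensional Calabi-Yau manifold $V$ has a Tyurin degeneration, and that $W$ is glued from Landau-Ginzburg models of the two components. Doran, Harder and Thompson proved that $\chi(V)=(-1)^d\chi(W)$. We give a short and elementary proof, in which both Euler numbers are found by counting the critical points of a Morse function. The formula for the Euler number of a smoothing, which the original proof quotes, is obtained here from the implicit function theorem and the computation of one derivative.
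\end{abstract}
\maketitle

\section{Introduction}

This note gives a simple proof of the basic numerical relation between a Tyurin degeneration and its proposed mirror.

Mirror symmetry pairs a Calabi-Yau manifold with another Calabi-Yau manifold, and a quasi-Fano variety with a Landau-Ginzburg model. Building on observations of Dolgachev \cite{Dol}, Tyurin \cite{Tyu} and Auroux \cite{Aur}, Doran, Harder and Thompson \cite{DHT} proposed a link between these two dualities. If a $d$-dimensional Calabi-Yau manifold $V$ degenerates to a union $X_1\cup_Z X_2$ of quasi-Fano varieties, then the Landau-Ginzburg models of $X_1$ and $X_2$ should glue to a mirror $W$ of $V$. Their general theorem in support of this proposal \cite[Theorem 2.3]{DHT} says that $\chi(V)=(-1)^d\chi(W)$, as must be the case for a mirror pair.

The proposal has since been studied for elliptic curves by Kanazawa \cite{Kan}, and for toric complete intersections by Doran, Kostiuk and You \cite{DKY1}. The latter authors also obtained a gluing formula for the Euler numbers of higher rank Landau-Ginzburg models \cite[Theorem 8.4]{DKY2}.

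The proof in \cite{DHT} computes $\chi(W)$ from the Mayer-Vietoris and Wang sequences. For $\chi(V)$ it quotes the formula
\begin{equation}\label{eq:V}
\chi(V)=\chi(X_1)+\chi(X_2)-2\chi(Z)
\end{equation}
from Lee's thesis \cite[Proposition IV.6]{Lee1}. This is the substantial step, since it compares a smooth fibre with a singular one. The proofs of \eqref{eq:V} that we know use a topological model of the degeneration along $Z$, or nearby cycles and limit cohomology, or characteristic classes.

We use one method on both sides: we choose a Morse function with no critical points where the two halves meet, and count its critical points with signs. On $V$ the function comes from the total space of the degeneration. We take a Morse function $g$ on $Z$ and, near each of its critical points, where the family is $xy=t$, extend it as
\[g+|x|^2-|y|^2.\]
When the central fibre is smoothed, the critical points on $Z$ disappear and all the others persist. This is \eqref{eq:V}.

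\medskip

Section \ref{sec:setup} recalls the constructions of $V$ and $W$, and the two textbook facts about Morse functions that we need. Section \ref{sec:euler} contains the theorem and its proof. In Section \ref{sec:discussion} we compare the argument with earlier ones.

\section{Setup and conventions}\label{sec:setup}

We work in the setting of \cite[Section 2]{DHT}.

\subsection{Smoothings}\label{sec:smoothing}

A smooth complete variety $X$ is \emph{quasi-Fano} if $\mathcal{O}_X$ has no higher cohomology and some member of $|-K_X|$ is a smooth Calabi-Yau. Let $X_1$ and $X_2$ be quasi-Fano of dimension $d$, with a common smooth anticanonical divisor $Z$. A \emph{smoothing} of $X_1\cup_Z X_2$ is a proper holomorphic map $\psi\colon\calV\to\Delta$ from a complex manifold to the disc, whose fibre $V_0$ is the reduced normal crossings union $X_1\cup_Z X_2$ and whose other fibres $V_t$ are smooth. When these are Calabi-Yau, $\psi$ is a \emph{Tyurin degeneration}. The fibres $V_t$ with $t\neq0$ are all diffeomorphic, and $V$ denotes any one of them.

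By definition, then, $\psi$ is a submersion away from $Z$, and each point of $Z$ is the centre of a polydisc with coordinates $(x,y,z)\in\CC\times\CC\times\CC^{d-1}$ in which
\[\psi=xy,\qquad X_1=\{y=0\},\qquad X_2=\{x=0\}.\]
We call this a \emph{standard chart}.

\subsection{Landau-Ginzburg models and their gluing}\label{sec:gluing}

A \emph{Landau-Ginzburg model} of $X_i$ consists of a $d$-dimensional K\"ahler manifold $Y_i$ with $h^1(Y_i)=0$ and a proper map $\mathsf{w}_i\colon Y_i\to\CC$, whose general fibre $S$ satisfies
\begin{equation}\label{eq:LG}
h^k(Y_i,S)=\sum_j h^{d-k+j,j}(X_i)\qquad\text{for all }k.
\end{equation}
A Calabi-Yau fibre $S$ is \emph{topologically mirror} to $Z$ if $h^{p,q}(S)=h^{d-1-p,q}(Z)$ for all $p,q$. As in \cite{DHT}, we only use the consequence $\chi(S)=(-1)^{d-1}\chi(Z)$.

The gluing construction assumes that $\mathsf{w}_1$ and $\mathsf{w}_2$ are fibre bundles over annuli surrounding their critical values, with the same fibre $S$ and inverse monodromies. The preimage of either annulus is then a copy of $\Sigma\times(-1,1)$, where $\Sigma$ is the mapping torus. Identifying the two copies, with the outward direction of one matched to the inward direction of the other, gives a closed $C^\infty$ manifold $W=Y_1\cup Y_2$.

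The hypersurface $\Sigma=\Sigma\times\{0\}$ cuts $W$ into two compact pieces $W_1$ and $W_2$. Each $Y_i$ is $W_i$ with a collar attached, so $\chi(Y_i)=\chi(W_i)$.

\subsection{Counting critical points}

Let $f$ be a smooth real function on a closed manifold $N$. The \emph{sign} of a nondegenerate critical point is the sign of its Hessian determinant, which is $(-1)^{\mathrm{index}}$. (If $\dim N=0$, every point is critical and has sign $+1$.) When $f$ is Morse and $A\subset N$, write $m(f,A)$ for the sum of the signs of those critical points of $f$ that lie in $A$. We use two standard facts.

\begin{itemize}
\item[(M1)] If $f$ is Morse and $a$ is not a critical value, then $\chi(\{f\le a\})=m(f,\{f\le a\})$. In particular, $\chi(N)=m(f,N)$.
\item[(M2)] If no degenerate critical point of $f$ lies in the closed set $A$, then $f$ can be made Morse by an arbitrarily small perturbation, supported in a fixed compact subset of $N\setminus A$.
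\end{itemize}

The first holds because $\{f\le a\}$ is homotopy equivalent to a complex with one $k$-cell for each of its critical points of index $k$ \cite[\S3]{Mil}. The second is the usual application of Sard's theorem. Take finitely many functions $u_j$, supported in $N\setminus A$, whose differentials span the cotangent space at every degenerate critical point. Then $f+\sum a_ju_j$ is Morse for almost all small $(a_j)$.

\section{The mirror relation for Euler numbers}\label{sec:euler}

The mechanism of the proof can already be seen for curves.

\begin{example}
Stand a torus $V$ upright, so that its height function has a minimum, two saddles and a maximum. Pinching the two circles at middle height gives two spheres $X_1$ and $X_2$, meeting in a pair of points $Z$. Each sphere keeps two of the original critical points. In addition, the points of $Z$ become minima of the upper sphere and maxima of the lower one, and so count with sign $+1$ on both. Hence $\chi(X_1)+\chi(X_2)=\chi(V)+2\chi(Z)$.
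\end{example}

\begin{theorem}[{\cite[Theorem 2.3]{DHT}}]\label{thm:main}
Let $Z$ be a common anticanonical Calabi-Yau hypersurface of two $d$-dimensional quasi-Fano varieties $X_1$ and $X_2$, with $K_{X_1}|_Z+K_{X_2}|_Z=0$, and let $V$ be a Calabi-Yau smoothing of $X_1\cup_Z X_2$. Let $W$ be glued from Landau-Ginzburg models $(Y_i,\mathsf{w}_i)$ of the $X_i$, whose general fibres are topologically a single Calabi-Yau manifold $S$. If $S$ is topologically mirror to $Z$, then
\[\chi(V)=(-1)^d\chi(W).\]
\end{theorem}

\begin{proof}
The alternating sum of \eqref{eq:LG} over $k$ reads $\chi(Y_i)-\chi(S)=(-1)^d\chi(X_i)$. Since $\chi(S)=(-1)^{d-1}\chi(Z)$, the hypotheses give
\begin{equation}\label{eq:halves}
\chi(W_i)=\chi(Y_i)=(-1)^d\bigl(\chi(X_i)-\chi(Z)\bigr).
\end{equation}

\smallskip
\noindent\emph{The count on $W$.}
Take a smooth function $\varphi$ on $W$ that is a collar coordinate near $\Sigma$, negative on $W_1\setminus\Sigma$ and positive on $W_2\setminus\Sigma$. By (M2) we may assume that it is Morse. The real dimension of $W$ is even, so replacing $\varphi$ by $-\varphi$ changes no Hessian determinant. Applying (M1) to $\varphi$ and to $-\varphi$, we get
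\begin{equation}\label{eq:W}
\chi(W)=m(\varphi,W_1)+m(-\varphi,W_2)=\chi(W_1)+\chi(W_2).
\end{equation}

\smallskip
\noindent\emph{The count on $V$.}
Choose a Morse function $g$ on $Z$, and a standard chart at each of its finitely many critical points. By a partition of unity, extend $g$ to a smooth function $f$ on $\calV$ which near each of these points is
\begin{equation}\label{eq:f}
f=g(z)+|x|^2-|y|^2.
\end{equation}
A critical point of $f|_{X_i}$ that lies on $Z$ is critical for $g$. Conversely, \eqref{eq:f} shows that a critical point of $g$ is critical for $f|_{X_i}$, with Hessian $\operatorname{Hess}(g)\oplus(\pm2I_2)$. It is therefore nondegenerate, and has the same sign on $X_i$ as on $Z$.

By (M2), we can make $f|_{X_i}$ Morse by adding a function with compact support in $X_i\setminus Z$. Extend this function to $\calV$, with support disjoint from the other component, and add it to $f$. Having done so for $i=1,2$, we have not changed $f$ near $Z$, and (M1) for $X_i$ and $Z$ gives
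\begin{equation}\label{eq:open}
m(f|_{X_i},X_i\setminus Z)=\chi(X_i)-\chi(Z).
\end{equation}

Now we find the critical points of $f|_{V_t}$, for small $t\neq0$, near each point $p\in V_0$.
\begin{enumerate}
\item Let $p\in Z$ be a regular point of $g$. In a standard chart the $z$-directions are tangent to every fibre, and the derivative of $f$ in one of them is nonzero near $p$. So there are no critical points near $p$.

\item Let $p\in Z$ be a critical point of $g$. The curve $s\mapsto(e^sx,e^{-s}y,z)$ stays in one fibre. By \eqref{eq:f}, the derivative of $f$ along it at $s=0$ is $2|x|^2+2|y|^2$, which is positive when $xy=t\neq0$. Again there are no critical points near $p$.

\item Let $p\in X_i\setminus Z$. Choose coordinates $(v,t)$ with $t=\psi$; we must solve $\partial_vf(v,t)=0$. If $p$ is a regular point of $f|_{X_i}$, there are no solutions near $p$. Otherwise $p$ is a nondegenerate critical point, and the implicit function theorem gives exactly one solution near $p$ for each small $t$. By continuity it is nondegenerate and has the same sign as $p$.
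\end{enumerate}
Take the neighbourhoods of the finitely many critical points in the last case to be disjoint. As $\psi$ is proper, the neighbourhoods of all the points $p$ together cover $V_t$ once $t$ is small. So $f|_{V_t}$ is Morse, and its critical points are in sign-preserving bijection with those on $X_1\setminus Z$ and $X_2\setminus Z$. Using (M1), \eqref{eq:open}, \eqref{eq:halves} and \eqref{eq:W} in turn,
\[\chi(V)=\sum_{i=1}^2\bigl(\chi(X_i)-\chi(Z)\bigr)=(-1)^d\sum_{i=1}^2\chi(W_i)=(-1)^d\chi(W).\qedhere\]
\end{proof}

\begin{remark}
The count on $V$ uses neither the Calabi-Yau and quasi-Fano conditions nor a K\"ahler metric on $\calV$. The count on $W$ uses neither the fibration nor its monodromy.
\end{remark}

\section{Discussion}\label{sec:discussion}

The formulas \eqref{eq:V} and \eqref{eq:W} are known, and \eqref{eq:halves}, which only unpacks the hypotheses, is obtained as in \cite{DHT}. Computing Euler numbers from critical points is classical. The function $|x|^2-|y|^2$ is also familiar: up to a constant factor it is the moment map of the circle action that appears in symplectic sums and cuts \cite{Gom,Ler}. Our contribution is to prove all of Theorem \ref{thm:main} by such a count, which we have not seen done elsewhere.

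On $W$, the identity $\det(-H)=\det(H)$ takes the place of the Mayer-Vietoris and Wang sequences. The main saving is on $V$, where the earlier routes to \eqref{eq:V} are of three kinds.

\begin{itemize}
\item One may show that $V$ is glued from the complements of tubular neighbourhoods of $Z$ in $X_1$ and $X_2$, or construct the collapsing map $V\to V_0$ \cite{Cle,Tyu}. This requires a model of the family along the whole of $Z$, matched with a trivialization away from $Z$. Our function is put in normal form at only finitely many points. The standard charts need not be compatible, and no map from $V$ to $V_0$ is constructed.

\item One may compute the cohomology of $V$ on the central fibre, using nearby cycles as in A'Campo's work \cite{ACa}, or logarithmic de Rham cohomology as in \cite[Section 4.5]{DKW}. This rests on a comparison theorem for the cohomology of the fibres. We compare only finitely many solutions of a nondegenerate equation.

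\item One may specialize Chern classes, following Lee \cite{Lee2} or Aluffi \cite{Alu}, or in the algebraic case use the double point relation of Levine and Pandharipande \cite{LP}. The Chern class calculation is brief once that theory is in place, so here the gain is in prerequisites and not in length. Its starting point, that $\chi$ is the top Chern number, is already a form of the Poincar\'e-Hopf theorem, of which $\chi(N)=m(f,N)$ is the gradient case. It then also needs the lower Chern classes, the Whitney formula and the homology relation $[V]=[X_1]+[X_2]$. None of these is used above.
\end{itemize}

\begin{thebibliography}{DKY22}

\bibitem[A'C75]{ACa} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem[Alu10]{Alu} P. Aluffi, \emph{Verdier specialization via weak factorization}, arXiv:1009.2483.

\bibitem[Aur08]{Aur} D. Auroux, \emph{Special Lagrangian fibrations, mirror symmetry and Calabi-Yau double covers}, Ast\'erisque \textbf{321} (2008), 99--128.

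\bibitem[Cle77]{Cle} C. H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. \textbf{44} (1977), 215--290.

\bibitem[DHT17]{DHT} C. F. Doran, A. Harder and A. Thompson, \emph{Mirror symmetry, Tyurin degenerations and fibrations on Calabi-Yau manifolds}, String-Math 2015, Proc. Sympos. Pure Math., vol.~96, Amer. Math. Soc., 2017, pp.~93--131; arXiv:1601.08110.

\bibitem[DKW12]{DKW} R. Donagi, S. Katz and M. Wijnholt, \emph{Weak coupling, degeneration and log Calabi-Yau spaces}, arXiv:1212.0553.

\bibitem[DKY19]{DKY1} C. F. Doran, J. Kostiuk and F. You, \emph{The Doran-Harder-Thompson conjecture for toric complete intersections}, arXiv:1910.11955.

\bibitem[DKY22]{DKY2} C. F. Doran, J. Kostiuk and F. You, \emph{Degenerations, fibrations and higher rank Landau-Ginzburg models}, arXiv:2112.12891.

\bibitem[Dol96]{Dol} I. V. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

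\bibitem[Gom95]{Gom} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. (2) \textbf{142} (1995), 527--595.

\bibitem[Kan17]{Kan} A. Kanazawa, \emph{Doran-Harder-Thompson conjecture via SYZ mirror symmetry: elliptic curves}, SIGMA \textbf{13} (2017), Paper 024.

\bibitem[Lee06]{Lee1} N.-H. Lee, \emph{Constructive Calabi-Yau manifolds}, Ph.D. thesis, University of Michigan, 2006.

\bibitem[Lee10]{Lee2} N.-H. Lee, \emph{Calabi-Yau construction by smoothing normal crossing varieties}, Internat. J. Math. \textbf{21} (2010), 701--725; arXiv:math/0604596.

\bibitem[Ler95]{Ler} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem[LP09]{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. \textbf{176} (2009), 63--130.

\bibitem[Mil63]{Mil} J. Milnor, \emph{Morse theory}, Ann. of Math. Studies, vol.~51, Princeton Univ. Press, 1963.

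\bibitem[Tyu04]{Tyu} A. N. Tyurin, \emph{Fano versus Calabi-Yau}, The Fano Conference, Univ. Torino, 2004, pp.~701--734.

\end{thebibliography}
\end{document}
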